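\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathscr S}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\f}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\na}{\mathsf a}
\newcommand{\nb}{\mathsf b}
\newcommand{\nee}{\mathsf e}
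\newcommand{\nf}{\mathsf f}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{\bf Sharp mixing and averaging in fully coupled partially hyperbolic
systems with fast and slow variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maps in which slow variables, moving by $O(\rho)$ at each step, are
coupled in both directions to a fast variable, driven by an Anosov
diffeomorphism of the two-torus or by an expanding circle map. Contraction is
assumed only in the mean, at a sink of the averaged equation. We prove that
there is a unique physical measure and that correlations decay as
$Ce^{-\ga\rho n}$, with $C$ and $\ga$ independent of $\rho$. For a single sink
on the circle, this removes the logarithmic loss from the bound of De Simoi and
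Liverani. In a trapping region we allow any number of slow variables, and $\ga$
can be any number below an explicit threshold, which is optimal for skew
products. We also bound the deviations from the averaged motion uniformly in
time. For skew products, the estimate $C\rho/\delta^3$ of Bonetto and Gentile
on the probability of a deviation of size $\delta$ becomes
$Ce^{-c\delta^2/\rho}$, under weaker hypotheses.
\end{abstract}

\section{Introduction}

This paper concerns the behaviour, for small $\rho$ and arbitrarily long times,
of the map
\begin{equation}\label{map}
\SSS(\f,\psi)=\bigl(\f+\rho f(\f,\psi),\,\A(\f,\psi)\bigr),
\end{equation}
where $\A(\f,\cdot)$ is uniformly hyperbolic for each value of the slow
variable $\f$. For times of order $1/\rho$ the slow variable follows an averaged
differential equation. If this equation has a single sink, one expects the whole
system to forget its initial distribution in a time of the same order. Our main
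result is that it does, provided the central direction is contracted in the mean
at the sink. We first describe the earlier results; the precise statements are
in Section~\ref{sec:model}.

\subsection{One-way coupling: synchronization and averaging}

Bonetto and Gentile \cite{BG} study \eqref{map} when $\f$ is one-dimensional,
$\A$ is a linear Anosov map independent of $\f$, and $\partial_\f f<0$ at every
point of an attracting strip. They construct an attracting invariant graph,
conjugate the dynamics to its linearization, and prove mixing at some rate
proportional to $\rho$. Their Theorem~7 states that the motion relative to the
graph differs from the averaged motion by at most $\delta$ times a decaying
exponential, at all times, outside a set of measure $C\rho/\delta^3$. In
\cite[Section~2.5]{BG} they propose three extensions: coupling in both
directions, dissipation only in the mean, and a Gaussian description of the
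fluctuations.

For mixing and averaging we carry out the first two extensions together, with
any number of slow variables, and we obtain Gaussian fluctuations uniformly in
time (Theorems~\ref{thm:mix} and \ref{thm:ave}). For skew products we construct
the graph without pointwise contraction, and we replace $C\rho/\delta^3$ by
$Ce^{-c\delta^2/\rho}$ (Theorem~\ref{thm:skew}).

\subsection{Two-way coupling: the rate of mixing}

On bounded intervals of the slow time $\rho n$, averaging, Gaussian fluctuations
and large deviations are known for fully coupled systems \cite{Ba,Do05,Ki,DL18}.
The general theory of mostly contracting systems \cite{Do00} and the transfer
operator method of \cite{CL} give exponential mixing, but not the dependence of
the rate on $\rho$.

The best quantitative results we know of concern one slow variable on the circle
and an expanding fast map. For one sink and mostly contracting centre, De Simoi
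and Liverani \cite{DL16} obtain the rate $c\rho/\log\rho^{-1}$. De Simoi,
Fernando and Fleming-V\'azquez \cite{DFF} obtain the same rate for mostly
expanding centre, and state that they expect the optimal rate to be $c\rho$.
Theorem~\ref{thm:circle} proves this in the mostly contracting case, and covers
Anosov fast maps as well. In a trapping region, Theorem~\ref{thm:mix} also gives
an explicit value of $c$, and requires no non-degeneracy of the fluctuations.

\section{Model and Results}\label{sec:model}

\subsection{Basic ingredients}

Let $\T=\R/2\pi\mathbb Z$ and $\Omega=\U\times\T^r$, where $r\in\{1,2\}$ and $\U$
is either a compact convex subset of $\R^d$ with non-empty interior or the circle
$\T$. Let $m_0$ and $\nu_0$ be the normalized Lebesgue measures on $\T^r$ and
$\Omega$. For a function $h$ on $\Omega$ put
\[
\av h(\f)=\int h(\f,\psi)\,m_0(d\psi),\qquad \tilde h=h-\av h .
\]
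We write $\mathcal N(\Sigma)$ for the centred, possibly degenerate, Gaussian law
with covariance $\Sigma$, and
$d_K(\mu,\mu')=\sup_{\Lip H\le1}|\mu(H)-\mu'(H)|$ for the Kantorovich distance.

The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. They do
not depend on $\rho$, on the time, on the initial condition or on the
observables. Subscripts display further dependences. The symbol $o(1)$ refers to
$\rho\to0$ on a fixed bounded interval of slow time, and is uniform in the same
sense.

\subsection{The model}

Consider the map \eqref{map}, written $\SSS_\rho$ when needed. Set
$\A_\f=\A(\f,\cdot)$ and $(\f_n,\psi_n)=\SSS^n(\f,\psi)$.

\begin{hyp}\label{h1}
The maps $f$ and $\A$ are of class $C^4$. Every $\A_\f$ is an expanding map if
$r=1$, and an Anosov diffeomorphism if $r=2$.
\end{hyp}

Each $\A_\f$ then has a unique SRB measure $\mu_\f$, and we put
$\bar h(\f)=\mu_\f(h(\f,\cdot))$. We use two known facts.
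\begin{itemize}
\item[(F1)] For $u,v\in C^2(\T^r)$ and $\mu\in\{m_0,\mu_\f\}$, uniformly in $\f$,
\[
|\mu(v\cdot u\circ\A_\f^k)-\mu(v)\mu_\f(u)|\le C\theta^k\|u\|_{C^2}\|v\|_{C^2}.
\]
This is the spectral gap of the transfer operator together with its stability
\cite{KL,GL}.
\item[(F2)] If $h\in C^4(\Omega)$, then $\bar h\in C^1(\U)$ \cite{Ru,GL}.
By approximation, $\bar h$ is continuous if $h$ is.
\end{itemize}
Let $\Phi_t$ be the flow of the averaged equation $\dot\f=\bar f(\f)$. With
$\hat f=f-\bar f$, define
\begin{gather*}
\mathsf C_k=\overline{\hat f\,(\hat f\circ\SSS_0^k)^\top},\qquad
\sigma^2=\mathsf C_0+\sum_{k\ge1}(\mathsf C_k+\mathsf C_k^\top),\\
\Sigma_t(\f)=\int_0^t
\bigl(D\Phi_{t-s}\,\sigma^2\,D\Phi_{t-s}^\top\bigr)(\Phi_s(\f))\,ds .
\end{gather*}
These matrices are continuous in $\f$ by (F1) and (F2).

\begin{hyp}\label{h2}
The point $0$ is interior to $\U$, $\bar f(0)=0$, and
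$\ga_a:=-\max\operatorname{Re}\spec D\bar f(0)>0$. Moreover, one of the following
holds.
\begin{itemize}
\item[\rm(I)] $\U\subset\R^d$, $\SSS(\Omega)\subset\Omega$ for all small $\rho$,
and $\Phi_t(\f)\to0$ for every $\f\in\U$.
\item[\rm(II)] $\U=\T$, and $\bar f$ has exactly one other zero $\f_+$, with
$\bar f'(\f_+)>0$ and $\sigma^2(\f_+)>0$.
\end{itemize}
\end{hyp}

In case (I), convexity gives $\f+\rho\bar f(\f)\in\U$, so $\Phi_t$ maps $\U$ into
itself for $t\ge0$.

The central bundle of $\SSS_0$ is the graph of the unique continuous $r\times d$
matrix function $\kappa$ such that
$\kappa\circ\SSS_0=\partial_\psi\A\,\kappa+\partial_\f\A$. One finds its unstable
component by iterating this equation forward, and its stable component by
iterating it backward. The derivative of $f$ along the central bundle is
\[
\beta=\partial_\f f+\partial_\psi f\,\kappa .
\]

\begin{hyp}\label{h3}
One has $\ga_c:=-\max\operatorname{Re}\spec\bar\beta(0)>0$.
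\end{hyp}

We set $\ga_*=\min\{\ga_a,\ga_c\}$. For $d=r=1$, Hypothesis~\ref{h3} is the mostly
contracting condition of \cite{DL16}. For a skew product, that is when $\A_\f$
does not depend on $\f$, one has $\kappa=0$. Then $\ga_c=\ga_a$, and
Hypothesis~\ref{h3} is automatic.

\begin{rmk}
The hypotheses of \cite{BG} imply Hypothesis~\ref{h2}(I). For an example outside
their scope, let $\A_\f$ be a linear Anosov map $A_0$, and take $\U=[-1,1]$ and
$f=(2\cos\psi^{(1)}-1)\f-3\f^3+\sin\psi^{(2)}$. The fibre over $\psi=0$ contains a
repelling fixed point, but $\bar f=-\f-3\f^3$ and Hypotheses~\ref{h1}--\ref{h3}
hold. After recentring the sink, they still hold for
$\A=A_0\psi+\e g(\f,\psi)$, with $g$ smooth and $\e$ small independently of
$\rho$.
\end{rmk}

\subsection{The physical measure}

The next two theorems are proved in Subsections~\ref{ss:mix} and \ref{ss:circle}.

\begin{thm}[\textbf{Mixing in a trapping region}]\label{thm:mix}
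Assume Hypotheses~\ref{h1}, \ref{h2}{\rm(I)} and \ref{h3}, and let
$0<\ga<\ga_*$. For all small $\rho$, the map $\SSS$ has a physical measure $\nu$
whose basin has full Lebesgue measure. There is a constant $C$, independent of
$\rho$, such that for all $\OO_1,\OO_2\in C^1(\Omega)$ and $n\ge0$
\begin{equation}\label{mix}
\bigl|\mu(\OO_1\cdot\OO_2\circ\SSS^n)-\mu(\OO_1)\,\nu(\OO_2)\bigr|
\le C\,\|\OO_1\|_{C^1}\|\OO_2\|_{C^1}\,e^{-\ga\rho n}.
\end{equation}
Here $\mu$ can be $\nu_0$, $\nu$, or $\delta_\f\times m_0$ for any $\f\in\U$.
\end{thm}

\begin{thm}[\textbf{Mixing on the circle}]\label{thm:circle}
Assume Hypotheses~\ref{h1}, \ref{h2}{\rm(II)} and \ref{h3}. There are $C,\ga>0$
such that, for all small $\rho$, the map $\SSS$ has a physical measure $\nu$
whose basin has full Lebesgue measure, and \eqref{mix} holds with $\mu=\nu_0$.
\end{thm}

\begin{rmk}
The condition $\sigma^2(\f_+)>0$ means that $f(\f_+,\cdot)$ is not cohomologous to
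a constant. In \cite{DL16} this is assumed at every $\f$. Hence
Theorem~\ref{thm:circle} applies to all the systems with one sink in the Main
Theorem of \cite{DL16}. By mollification it extends to H\"older observables, with
a smaller $\ga$ that is still independent of $\rho$.
\end{rmk}

\begin{rmk}[Optimality]
Since $|\f_n-\f|\le C\rho n$, the autocorrelation under $\nu_0$ of a non-constant
function of $\f$ stays bounded below up to time $c/\rho$. Thus the order $\rho$ of
the rate cannot be improved in either theorem.

More precisely, in Theorem~\ref{thm:mix} take $\mu=\delta_\f\times m_0$, $\OO_1=1$
and $\OO_2$ a component of the slow variable, and let $\rho\to0$ with
$\rho n\to t$. By Theorem~\ref{thm:ave} below, \eqref{mix} gives
$|\Phi_t(\f)|\le Ce^{-\ga t}$ for all $\f\in\U$. If $\ga>\ga_a$, this places a
neighbourhood of $0$ in a strong stable manifold of dimension less than $d$, which
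is impossible. So the threshold $\ga_*$ is optimal whenever $\ga_c\ge\ga_a$, and in
particular for skew products.
\end{rmk}

\subsection{Averaging and synchronization}

The following theorem, proved in Subsection~\ref{ss:ave}, does not need
Hypothesis~\ref{h3}. Let $\Sigma_\infty$ be the solution of
$D\bar f(0)\Sigma+\Sigma D\bar f(0)^\top+\sigma^2(0)=0$. For $d=1$ it equals
$\sigma^2(0)/(2\ga_a)$.

\begin{thm}[\textbf{Averaging for all times}]\label{thm:ave}
Assume Hypotheses~\ref{h1} and \ref{h2}{\rm(I)}. For small $\rho$ and all
$\f\in\U$, $n\ge0$ and $\delta>0$,
\[
m_0\bigl(|\f_n-\Phi_{\rho n}(\f)|>\delta\bigr)\le Ce^{-c\delta^2/\rho}.
\]
Moreover, the Kantorovich distance between $\mathcal N(\Sigma_{\rho n}(\f))$ and the
law of $(\f_n-\Phi_{\rho n}(\f))/\sqrt\rho$ under $m_0$ tends to $0$ as
$\rho\to0$, uniformly in $\f\in\U$ and $n\ge0$.
\end{thm}

If Hypothesis~\ref{h3} holds too, letting $n\to\infty$ shows that the law of
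$\f/\sqrt\rho$ under $\nu$ tends to $\mathcal N(\Sigma_\infty)$. For $d=r=1$ the
Gaussian shape of the physical measure near a sink is known \cite{DLPV}.

For skew products less regularity is enough, and one can follow the approach to
the invariant graph. The next result is proved in Section~\ref{sec:skew}.

\begin{thm}[\textbf{Synchronization}]\label{thm:skew}
Let $\A_\f=A_0$ be a linear Anosov map of $\T^2$. Let the derivatives
$\partial_\f^if$, $0\le i\le3$, be continuous on $\Omega$ and uniformly H\"older in
$\psi$. Assume Hypothesis~\ref{h2}{\rm(I)} and let $0<\ga<\ga_a$. For small $\rho$
there is a measurable $W:\T^2\to\U$, unique up to null sets, such that
$\SSS(W(\psi),\psi)=(W(A_0\psi),A_0\psi)$ almost everywhere. For almost every
$\psi$ one has $\sup_\f|\f_n-W(A_0^n\psi)|=O(e^{-\ga\rho n})$. For
$0<\delta\le1$,
\begin{equation}\label{sync}
m_0\Bigl(\sup_{\f\in\U}\,\sup_{n\ge0}\,e^{\ga\rho n}
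\bigl|\f_n-\Phi_{\rho n}(\f)-W(A_0^n\psi)\bigr|>\delta\Bigr)
\le Ce^{-c\delta^2/\rho}.
\end{equation}
\end{thm}

The bound in \cite[Theorem~7]{BG} is small for $\delta\gg\rho^{1/3}$, while
\eqref{sync} is small for $\delta\gg\rho^{1/2}$. This is the right scale: at $n=0$
the quantity in \eqref{sync} is $|W|$, which has size $\sqrt\rho$ when $f$ is
smooth and $\sigma^2(0)\ne0$. In addition, the exceptional set does not depend on
$\f$, and the mean contraction rate $\ga_a$ replaces the worst pointwise one.

\subsection{Limitations and open cases}

We do not treat mostly expanding centres or several sinks. We do not know whether
$\ga_*$ is optimal when $\ga_c<\ga_a$. The invariant graph is constructed only for
skew products, and the conjugation and the $O(\rho)$ bounds on first moments in
\cite{BG} are not extended here.

\subsection{Plan of the paper and strategy of the proof}

The proofs in \cite{DL16,DFF} use coupling. We estimate instead the derivatives of
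$h\circ\SSS^n$, integrated along unstable curves. In Section~\ref{sec:fast} we show
that the dependence on the fast variable relaxes to size $O(\rho)$.
Section~\ref{sec:ave} derives the averaging estimates from this.

The main step is in Section~\ref{sec:slow}. A derivative in $\f$ is carried along
the central direction, where it decays at rate $\rho\ga_c$, and leaves an unstable
component behind at each step. After an integration by parts these $n\sim1/\rho$
components are almost orthogonal, so their sum has size $\rho^{-1/2}$. The sum has
mean zero and the slow variable spreads only over a distance $\rho^{1/2}$. Hence
its contribution is controlled by the Lipschitz constant of $h$ \emph{at scales
above $\sqrt\rho$}. By the ordinary central limit theorem, this coarse Lipschitz
constant decays at rate $\rho\ga_a$. The two facts together give a contraction in
a time $O(1/\rho)$, and no local limit theorem is needed.

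Several tools are borrowed. Seminorms defined on curves, and the integration by
parts of tangential components, come from Gou\"ezel and Liverani \cite{GL}.
Standard pairs and their use in averaging are due to Dolgopyat \cite{Do05}.
Playing a gradient inequality against an estimate in a weaker norm is in the
spirit of \cite{KL,HM}. Section~\ref{sec:skew} uses the usual pullback construction
of invariant graphs (see \cite{St}), a control of the averaging error by maximal
Birkhoff sums as in \cite{KKM}, and the concentration inequality of \cite{CG}.

\section{The fast time scale}\label{sec:fast}

In Sections~\ref{sec:fast}--\ref{sec:slow} we assume Hypotheses~\ref{h1} and
\ref{h2}, take $\rho$ small, and write $h_n=h\circ\SSS^n$.

\subsection{Admissible curves and seminorms}

Fix a small $\e_0>0$. An \emph{allowed map} is a map $\SSS_{\rho'}+(0,v)$ with
$0\le\rho'\le\rho$ and $|v|\le\e_0$. Fix a smooth line field on $\Omega$, tangent to
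the tori $\{\f\}\times\T^r$ and uniformly close to the unstable direction of
$\A_\f$, and call its complete integral curves \emph{basic}. A curve
$z_0:\R\to\Omega$ is \emph{admissible} if it is the image of a basic curve under
finitely many allowed maps, parametrized by arc length $s$ from any origin. Its
\emph{base point} $\f_*$ is the slow coordinate of $z_0(0)$.

Let $z_k(s)=(\f_k(s),\psi_k(s))$ be the successive images of $z_0(s)$ under a
sequence of allowed maps. Unless stated otherwise these all equal $\SSS$. Put
\[
\Lambda_k=|z_k'|,\qquad \dd_k=\Lambda_k^{-1}\frac{d}{ds},\qquad
\tau_k=\dd_kz_k,\qquad \Pi_k=1-\tau_k\tau_k^\top,\qquad
[u]_{k,p}=\sum_{i=0}^p|\dd_k^iu| .
\]
Thus $\dd_k$ is the derivative with respect to arc length at time $k$, and
$[u]_{k,p}$ is a function of $s$. The following lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:geo}
Let $0\le k\le n$. For every sequence of allowed maps:
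\begin{itemize}
\item[\rm(a)] $\Lambda_k/\Lambda_n\le C\theta^{n-k}$, $[\tau_n]_{n,2}\le C$ and
$[\dd_n\f_n]_{n,2}\le C\rho$;
\item[\rm(b)] $[\dd_n\log\Lambda_n]_{n,1}\le C$, and
$[\dd_nu]_{n,p}\le C\theta^{n-k}[\dd_ku]_{k,p}$ for $p\le2$ and $u\in C^{p+1}$.
\end{itemize}
If all the maps equal $\SSS$, then also:
\begin{itemize}
\item[\rm(c)] $|\Pi_nD\SSS^{n-k}(z_k)|\le Ce^{C\rho(n-k)}$;
\item[\rm(d)] if $E=(E^\f,E^\psi)$ is a unit vector and $Y_k=\Pi_kD\SSS^k(z_0)E$, then
$|Y_k|\le C(|\xi_k|+\omega_k)$, where $\xi_k\in\R^d$ and $\omega_k\ge0$ satisfy
$\xi_0=E^\f+O(\rho)$, $\omega_0\le C$ and
\[
|\xi_{k+1}-\xi_k-\rho\beta(z_k)\xi_k|\le C\rho\,\omega_k+o(1)\rho|\xi_k|,\qquad
\omega_{k+1}\le\theta\omega_k+o(1)|\xi_k| .
\]
\end{itemize}
\end{lemma}

For continuous $h$ and $p=1,2$, define
\[
\|h\|_{-p}=\sup\Bigl|\int q(s)\,h(z_0(s))\,ds\Bigr| ,
\]
where $z_0$ is admissible and $q$ is supported in $[0,1]$ with $\|q\|_{C^p}\le1$.
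For $h\in C^1(\Omega)$ define the seminorms
\[
\nee(h)=\|\tilde h\|_{-1},\qquad \nf(h)=\nee(h)+\|\partial_\psi h\|_{-2},\qquad
\nb(h)=\|\partial_\f h\|_{-2},\qquad \|h\|=\nf(h)+\nb(h).
\]
Clearly $\|h\|\le C\|h\|_{C^1}$. Using flow boxes and a partition of unity, we can
disintegrate $m_0$ along basic curves, with smooth densities supported in $[0,1]$.
Hence, for $v\in C^p(\T^r)$,
\begin{equation}\label{leb}
|\av{vh}|\le C\|v\|_{C^p}\|h\|_{-p},\qquad
\nee(h)\le C\|h\|_{-1},\qquad \Lip\av h\le C\nb(h).
\end{equation}

\begin{lemma}\label{lem:T}
Let $u\in C^p(\R)$ have compact support. Let $u^*(s)$ be the supremum of
$[u]_{n,p}$ over the points at distance at most $1$ from $s$ along $z_n$. For every
sequence of allowed maps,
\[
\Bigl|\int u\,h(z_n)\,ds\Bigr|\le C\|h\|_{-p}\int u^*\,ds .
\]
In particular, $\|h\circ\SSS_{\rho'}^n\|_{-p}\le C\|h\|_{-p}$ for all $n\ge0$ and
$0\le\rho'\le\rho$.
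\end{lemma}

\begin{proof}
Pass to the arc length $s_n$ of $z_n$, and insert a smooth translation invariant
partition of unity $\chi_i$ subordinate to the intervals $I_i=[i/2,i/2+1]$. By
Lemma~\ref{lem:geo}(b), the test function $\chi_iu/\Lambda_n$ has $C^p$ norm at most
$C\int_{I_i}u^*\Lambda_n^{-1}ds_n$. Summing over $i$ gives the first claim. The
second follows because $[q]_{n,p}\le C\|q\|_{C^p}$ and $q^*$ is supported in a fixed
bounded interval.
\end{proof}

\subsection{Transport of a derivative}\label{ss:transport}

Fix an admissible curve, a test function with $\|q\|_{C^2}\le1$, and a coordinate
vector $E$. Put
\[
X_k=qY_k,\qquad a_0=q\,\tau_0\cdot E,\qquad
a_k=\tau_k\cdot D\SSS(z_{k-1})X_{k-1},\qquad U_k=\frac{a_k}{\Lambda_k},\qquad
\Theta_n=\sum_{k=0}^nU_k' .
\]
Since $qE=X_0+a_0\tau_0$ and $D\SSS X_{k-1}=X_k+a_k\tau_k$, we have
$D\SSS^n(qE)=X_n+\sum_{k\le n}U_kz_n'$. An integration by parts gives
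\begin{equation}\label{ibp}
\int q\,\partial_Eh_n(z_0)\,ds
=\int X_n\cdot\nabla h(z_n)\,ds-\int\Theta_n\,h(z_n)\,ds,
\qquad\int\Theta_n\,ds=0 .
\end{equation}

\begin{lemma}\label{lem:X}
Let $\alpha_k=\sup_s[a_k]_{k,2}$. Then $\alpha_0\le C$,
$\alpha_k\le C\sup_s[X_{k-1}]_{k-1,2}$, and
\begin{gather}
[X_n]_{n,2}\le C\theta^n+C\sum_{k=0}^n\theta^{n-k}|Y_k|,\label{X}\\
[U_k']_{k,1}\le C\alpha_k,\qquad |\dd_n\Theta_n|\le C\max_{k\le n}\alpha_k,\qquad
\int\Theta_n^2\,ds\le C\sum_{k=0}^n\alpha_k^2 .\label{Theta}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $\alpha_k$ follow from Lemma~\ref{lem:geo}(a,b). Write
$X_n=qM_n\cdots M_0E$, with $M_0=\Pi_0$ and $M_k=\Pi_kD\SSS(z_{k-1})$. We have
$|\dd_n^iM_k|\le C\theta^{n-k}$ for $i=1,2$. By Lemma~\ref{lem:geo}(c), a product
of $j$ consecutive matrices has norm at most $Ce^{C\rho j}$. Expand $\dd_n^iX_n$ by
the Leibniz rule. The terms whose earliest differentiated matrix is $M_k$ add up to
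at most $C(\theta e^{C\rho})^{n-k}|Y_{k-1}|$, where $Y_{-1}=E$. The remaining term
is at most $C|Y_n|$. This proves \eqref{X}.

Next, $U_k'=\dd_ka_k-a_k\dd_k\log\Lambda_k$, so Lemma~\ref{lem:geo}(b) gives the
first two bounds in \eqref{Theta}. In particular $|U_j''|\le C\Lambda_j\alpha_j$.
For $j\le k$ we get
\[
\Bigl|\int U_j'U_k'\,ds\Bigr|=\Bigl|\int U_j''U_k\,ds\Bigr|
\le C\alpha_j\alpha_k\sup\frac{\Lambda_j}{\Lambda_k}
\le C\theta^{k-j}\alpha_j\alpha_k .
\]
Summing over $j$ and $k$ gives the last bound.
\end{proof}

\subsection{Relaxation of the fast variable}

\begin{prop}\label{prop:fast}
For $h\in C^1(\Omega)$ and $n\ge0$,
\[
\|h_n\|\le Ce^{C\rho n}\|h\|,\qquad
\nf(h_n)\le C(\theta^n+\rho e^{C\rho n})\|h\| .
\]
If $n\le1/\rho$, then also $\|h_n-\bar h\|_{-1}\le C(\theta^n+\rho n)\|h\|$.
\end{prop}

\begin{proof}
It is enough to consider $n\le1/\rho$, since the first two bounds can then be
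iterated.

\emph{Step 1: fast derivatives.} Let $E^\f=0$. Lemma~\ref{lem:geo}(d) and
Gronwall's inequality give $|\xi_k|\le C\rho$ and $\omega_k\le C(\theta^k+\rho)$.
Hence $[X_k]_{k,2}\le C(\theta^k+\rho)$, $\sum_{k\le n}\alpha_k\le C$ and
$[\Theta_n]_{n,1}\le C$. By Lemma~\ref{lem:geo}(a), the first $d$ rows of $M_k$
equal $(1,0)$ up to an error with $[\,\cdot\,]_{k,2}\le C\rho$. So the slow
component of $X_n$ satisfies $[X_n^\f]_{n,2}\le C\rho(n+1)$.

In the last term of \eqref{ibp} we may replace $h$ by
$\tilde h+\av h-\av h(\f_*)$, and $|\av h(\f_n)-\av h(\f_*)|\le C\rho(n+1)\nb(h)$.
The same splitting gives $\nee(h_n)\le C\nee(h)+C\rho n\,\nb(h)$. By
Lemma~\ref{lem:T} we conclude that
\begin{equation}\label{s1}
\nf(h_n)\le C(\theta^n+\rho)\nf(h)+C\nee(h)+C\rho(n+1)\nb(h).
\end{equation}

\emph{Step 2: slow derivatives.} For any $E$ we have $[X_k]_{k,2}\le C$ and
$\alpha_k\le C$. With $g=h_{n-k}$,
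\[
\int U_k'\,h(z_n)\,ds=\int U_k'\,\tilde g(z_k)\,ds
-\int a_k\,\dd_k\bigl(\av g(\f_k)\bigr)\,ds=O\bigl(\nee(g)+\rho\,\nb(g)\bigr).
\]
Therefore
\begin{equation}\label{s2}
\nb(h_n)\le C\|h\|+C\sum_{j=0}^n\bigl(\nee(h_j)+\rho\,\nb(h_j)\bigr).
\end{equation}
The term $C\rho\,\nb(h_n)$ can be absorbed on the left. In particular
$\|h_n\|\le C_n\|h\|$.

\emph{Step 3: contraction of $\nf$.} Let $P$ and $P_0$ denote composition with
$\SSS^k$ and $\SSS_0^k$, for some $k\ge1$. Let $J$ be convolution in $\psi$ with a
smooth probability density supported in $|v|\le\e\le\e_0$. Translations are part of
the allowed maps, so $\|PJg\|_{-1}\le C\|g\|_{-1}$. We claim that
\begin{equation}\label{moll}
\|P(1-J)g\|_{-1}\le C(\theta^k+\e)\,\nf(g).
\end{equation}
Indeed, $g-Jg$ is an average over $|v|\le\e$ of the functions
\[
\tilde g-\tilde g(\cdot+(0,v))=-\int_0^1v\cdot\partial_\psi g(\cdot+(0,tv))\,dt .
\]
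Given a test function with $\|q\|_{C^1}\le1$, let $q_k$ be its mollification at
scale $\theta^k$, with $\theta$ as in Lemma~\ref{lem:geo}. Then
$[q-q_k]_{k,1}\le C\theta^k$ and $[q_k]_{k,2}\le C$. Apply Lemma~\ref{lem:T} to the
left side above with $u=q-q_k$ and $p=1$, and to the right side with $u=q_k$ and
$p=2$. This gives \eqref{moll}.

Now write
\[
P^2h=P(1-J)Ph+PJP(1-J)h+PJPJh .
\]
By \eqref{moll} and \eqref{s1}, the first two terms have $\nee$-seminorm at most
$C(\theta^k+\e)\nf(h)+C_k\rho\|h\|$. For the third term, \eqref{leb} gives
$\|J\tilde h(\f,\cdot)\|_{C^2}\le C_\e\nee(h)$ and $\|\nabla Jh\|_\infty\le C_\e\|h\|$.
Hence $|PJh-P_0Jh|\le C_{k,\e}\rho\|h\|$, and the function $H=\av{P_0Jh}$ satisfies
$\Lip H\le C_{k,\e}\|h\|$. By (F1), $|JP_0Jh-H|\le C_\e\theta^k\nee(h)$. It follows
that
\[
\|PJPJh-H\|_\infty\le C_\e\theta^k\nee(h)+C_{k,\e}\rho\|h\| .
\]
Since $\nee(H)=0$, we obtain
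$\nee(h_{2k})\le(C\e+C_\e\theta^k)\nf(h)+C_{k,\e}\rho\|h\|$. Applying \eqref{s1} to
$h_{2k}$ gives a bound of the same form for $\nf(h_{3k})$. Choose $\e$ small, then
$k$ large, then $\rho$ small. We get $\nf(h_{3k})\le\frac12\nf(h)+C\rho\,\nb(h)$.
Iterating, and using \eqref{s1} for the remaining steps, we find
\[
\nf(h_n)\le C\theta^n\nf(h)+C\rho\max_{j\le n}\nb(h_j).
\]
Insert this in \eqref{s2}. Gronwall's inequality gives
$\max_{j\le n}\nb(h_j)\le C\|h\|$, and the first two claims follow.

\emph{Step 4: the limit.} Regard $\mu_\f$ as a measure on $\{\f\}\times\T^r$. By
(F1), $\mu_\f(vg)=\lim_k\av{(vg)\circ\SSS_0^k}(\f)$. So Lemma~\ref{lem:T} gives
$|\mu_\f(vg)|\le C\|v\|_{C^p}\|g\|_{-p}$. Since $\mu_\f$ is $\SSS_0$-invariant,
\[
\mu_\f(h_{j+1})-\mu_\f(h_j)
=\int_0^\rho\mu_\f\bigl(f\cdot(\partial_\f h_j)\circ\SSS_{\rho'}\bigr)\,d\rho'
=O(\rho\,\nb(h_j)).
\]
Also $|\mu_\f(h_n)-\av{h_n}(\f)|\le C\nee(h_n)$. Thus
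$|\av{h_n}-\bar h|\le C(\theta^n+\rho n)\|h\|$, which gives the last claim.
\end{proof}

\section{Averaging and fluctuations}\label{sec:ave}

\subsection{Standard pairs}

A \emph{standard pair} consists of an admissible curve and a probability density
$q$ on an interval $I\ni0$, with $c\le|I|\le1$ and $|(\log q)'|\le C$. We write
$\PP$ and $\E$ for the probability and the expectation on $I$.

Define nested partitions $\F_n$ of $I$ as follows. The partition $\F_0$ is trivial.
An atom of $\F_{n-1}$ whose image under $z_n$ is longer than $1$ is cut into
intervals whose images have length between $1/2$ and $1$. By Lemma~\ref{lem:geo},
the image under $z_n$ of an atom of $\F_n$, with its conditional measure, is again a
standard pair, with constants independent of $n$. On such an atom $\f_n$ varies by
at most $C\rho$, and $z_j$ varies by at most $C\theta^{n-j}$ for $j\le n$. We write
$\E_n=\E[\,\cdot\,|\F_n]$.

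A density $q\ge0$ in the disintegration of $m_0$ is the difference of $q+1$ and $1$
on $[0,1]$. Hence $\delta_\f\times m_0$ is a signed superposition, of bounded total
variation, of standard pairs with base point $\f$. The estimates below therefore
hold for this measure too.

\begin{lemma}\label{lem:E}
If $h\in C^1(\Omega)$ and $\bar h=0$, then
$|\E_nh(z_{n+k})|\le C(\theta^k+\rho k)\|h\|_{C^1}$. For every continuous $g$, one
has $\E_ng(z_{n+k})-\bar g(\f_n)\to0$ uniformly as $k\to\infty$ and $\rho k\to0$.
\end{lemma}

\begin{proof}
We may take $n=0$ and $k\le1/\rho$. Let $j=\lfloor k/2\rfloor$. Cut off $q$ within
unit distance, measured along $z_j$, of the ends of $I$. This gives
$u\in C^1(\R)$ with $[u]_{j,1}\le C$ and $\int|q-u|\le C\theta^j$. Apply
Lemma~\ref{lem:T} to $\int u\,h_{k-j}(z_j)\,ds$, and use the last bound of
Proposition~\ref{prop:fast}. For the second claim, approximate $g$ uniformly by a
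smooth function $g'$. By (F2) the first claim applies to $g'-\bar g'$.
\end{proof}

\subsection{Bounded slow times}

Results like the next one are known \cite{Ba,Do05,DL18}. We include a proof because
we need uniformity over standard pairs. Put $\Delta_n=\f_n-\Phi_{\rho n}(\f_*)$,
using lifts to $\R$ in case (II).

\begin{prop}\label{prop:clt}
Fix $T>0$. Uniformly over standard pairs and over $n\le T/\rho$:
\begin{itemize}
\item[\rm(a)] $\PP(\max_{k\le n}|\Delta_k|>\delta)\le C_Te^{-c_T\delta^2/\rho}$;
\item[\rm(b)] $\E\max_{k\le n}\bigl|\rho\sum_{j<k}
\bigl(g(z_j)-\bar g(\Phi_{\rho j}(\f_*))\bigr)\bigr|=o(1)$ for each continuous $g$;
\item[\rm(c)] the law of $\Delta_n/\sqrt\rho$ is at Kantorovich distance $o(1)$ from
$\mathcal N(\Sigma_{\rho n}(\f_*))$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h\in C^1$ with $\bar h=0$, let $w_j$ be bounded deterministic weights, and let
$L$ be the least integer with $\theta^L\le\rho$. For $|i-j|\le L$ we have
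\[
|(\E_i-\E_{i-1})h(z_j)|\le C(\theta^{|i-j|}+\rho L).
\]
For $i\le j$ this follows from Lemma~\ref{lem:E}, and for $i>j$ from the size of the
atoms. Hence the martingale differences
\[
y_i=\sum_{j\ge0,\ |j-i|\le L}w_j\,(\E_i-\E_{i-1})h(z_j),\qquad i\ge1,
\]
are bounded. For fixed $j$, the sum over $i$ telescopes to
$w_jh(z_j)+O(\theta^j+\rho L)$. The pairs $(i,j)$ lying on opposite sides of a given
time contribute $O(1+\rho L^3)=O(1)$. Therefore
\begin{equation}\label{mart}
\sum_{a\le j<a+b}w_jh(z_j)=\sum_{a<i\le a+b}y_i+O(1+\rho bL).
\end{equation}

By Azuma's maximal inequality, and since $\rho L\le C\sqrt\rho$, the variable
$\rho\max_{k\le n}|\sum_{j<k}h(z_j)|$ has the tail in (a). Taking $h=\hat f$ and
using Gronwall's inequality proves (a). Taking $h=g-\bar g$ and using (a) proves (b)
for smooth $g$. The general case follows by uniform approximation.

For (c), the second moments of $\Delta_n/\sqrt\rho$ are bounded by (a). It is thus
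enough to prove convergence in law along any sequence with $\rho\to0$, $\rho n\to t$
and $\f_*\to\f$. Linearizing the recursion for $\Delta_k$, and using (a) and
$\bar f\in C^1$, we find
\[
\frac{\Delta_n}{\sqrt\rho}-\sqrt\rho\sum_{j<n}B_j\hat f(z_j)\to0
\ \text{ in probability},\qquad
B_j=\prod_{j<i<n}\bigl(1+\rho D\bar f(\Phi_{\rho i}(\f_*))\bigr).
\]
The product is time ordered, and $B_j=D\Phi_{\rho(n-j)}(\Phi_{\rho j}(\f_*))+o(1)$.
Fix $\zeta\in\R^d$, and use \eqref{mart} with $h=\hat f$, $w_j=\zeta^\top B_j$ for
$j<n$, and $w_j=0$ otherwise. Divide time into blocks of length
$b=\lfloor\rho^{-1/4}\rfloor$; a last incomplete block is negligible. The sums of
$\sqrt\rho\,y_i$ over the blocks are martingale differences of size $O(\rho^{1/4})$.

Consider a block starting at $a$, and two times $j\le j+k$ in it. Conditioning on
$\F_{j+\lfloor k/2\rfloor}$ and using Lemma~\ref{lem:E}, we get
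\[
\bigl|\E_a\bigl[\hat f(z_j)\hat f(z_{j+k})^\top\bigr]\bigr|\le C(\theta^k+\rho k).
\]
For fixed $k$ we have $z_{j+k}=\SSS_0^k(z_j)+O(\rho)$. So, by Lemma~\ref{lem:E}, the
same expectation differs from $\mathsf C_k(\f_a)$ by an amount that tends to $0$ as
$j-a\to\infty$ and $\rho\to0$. Moreover $\rho b^2\to0$, the weights vary by
$O(\rho b)$ in a block, and the error in \eqref{mart} is $O(1)$. Hence
\[
\E_a\Bigl(\sum_{a<i\le a+b}y_i\Bigr)^2=b\,\bigl(w_a\sigma^2(\f_a)w_a^\top+o(1)\bigr).
\]
By (a), the sum of the conditional variances of our martingale differences tends in
probability to the constant $\zeta^\top\Sigma_t(\f)\zeta$. A martingale array with
this property, whose increments tend to $0$ uniformly, converges in law to the
centred Gaussian with that variance \cite[Section~3.2]{HH}. This proves (c).
\end{proof}

\subsection{Arbitrary times: proof of Theorem~\ref{thm:ave}}\label{ss:ave}

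In case (I), $\Phi_t\to0$ uniformly on $\U$. Hence $\Lip\Phi_t\le C_\ga e^{-\ga t}$
for $0<\ga<\ga_a$, and $\Sigma_t\to\Sigma_\infty$ uniformly on $\U$. Let
$N=\lceil1/\rho\rceil$ and
\begin{equation}\label{zeta}
\zeta_j=\max_{k\le N}|\f_{jN+k}-\Phi_{\rho k}(\f_{jN})| .
\end{equation}
Proposition~\ref{prop:clt}(a), applied on the atoms of $\F_{jN}$, gives
$\PP(\zeta_j>\delta)\le Ce^{-c\delta^2/\rho}$. Such a tail is equivalent to
$\|\zeta_j\|_{L^p}\le C\sqrt{p\rho}$ for all $p\ge1$. By telescoping,
$|\Delta_n|\le C\rho+C\sum_{j\le n/N}e^{-\ga(n/N-j)}\zeta_j$. Minkowski's inequality
then gives the first claim.

For the second claim, fix a large $T$. The times $n\le T/\rho$ are covered by
Proposition~\ref{prop:clt}(c). For larger $n$, put $k=\lfloor T/\rho\rfloor$. By the
first claim, $\Delta_n$ differs from $\f_n-\Phi_{\rho k}(\f_{n-k})$ by at most
$Ce^{-\ga T}\sqrt\rho$ in $L^1$. Apply Proposition~\ref{prop:clt}(c) on the atoms of
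$\F_{n-k}$. The distance in the theorem is then at most
\[
Ce^{-\ga T}+o(1)+2\sup_{t\ge T-1}\,\sup_{\f\in\U}
d_K\bigl(\mathcal N(\Sigma_t(\f)),\mathcal N(\Sigma_\infty)\bigr).
\]
Let $\rho\to0$ and then $T\to\infty$. \qed

\section{The slow time scale}\label{sec:slow}

We now assume Hypothesis~\ref{h3} as well. In case (I) let $\K=\U$. In case (II) let
$\K$ be a short closed arc centred at $0$, so that $\Phi_t(\K)$ stays away from the
ends of $\K$ for $t\ge1$. Define $\nb_\K$ like $\nb$, using only curves with base
point in $\K$. Define the coarse Lipschitz constant
\[
\na(h)=\sup_{\f,\f'\in\K}\frac{|\av h(\f)-\av h(\f')|}{|\f-\f'|+\sqrt\rho}.
\]

\subsection{Two inequalities and a contraction}

\begin{lemma}\label{lem:two}
Let $0<\ga<\ga_*$. There is a constant $C_\ga$ such that, for every $T$ and all
$n\le T/\rho$,
\begin{equation}\label{coarse}
\na(h_n)\le\bigl(C_\ga e^{-\ga\rho n}+o(1)\bigr)\nb(h)+C\rho^{-1/2}\nf(h),
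\end{equation}
and, if in addition $\rho n\ge1$,
\begin{equation}\label{LY}
\nb_\K(h_n)\le C_\ga e^{-\ga\rho n}\nb_\K(h)+C_T\,\na(h)
+C_T\rho^{-1/2}\nf(h)+o(1)\nb(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector. We split $h=\av h+\tilde h$, and use
Proposition~\ref{prop:clt}(c) for the first part and Lemma~\ref{lem:T} for the
second. This gives
\[
\av{h_n}(\f)=\E\,\av h\bigl(\Phi_{\rho n}(\f)+\sqrt\rho\,\Sigma_{\rho n}(\f)^{1/2}Z\bigr)
+o(1)\sqrt\rho\,\nb(h)+O(\nee(h)).
\]
On $\K$ we have $\Lip\Phi_t\le C_\ga e^{-\ga t}$. Since $\Sigma_t^{1/2}$ is bounded
and uniformly continuous for $t\le T$,
\[
\sqrt\rho\,\bigl|\Sigma_t(\f)^{1/2}-\Sigma_t(\f')^{1/2}\bigr|
\le o(1)\bigl(|\f-\f'|+\sqrt\rho\bigr);
\]
to see this, treat $|\f-\f'|\le\rho^{1/4}$ and $|\f-\f'|>\rho^{1/4}$ separately.
Together with $\Lip\av h\le C\nb(h)$, this proves \eqref{coarse}.

For \eqref{LY} we estimate the two terms in \eqref{ibp}, for a slow coordinate vector
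$E$ and a curve with $\f_*\in\K$.

\emph{The first term.} Let $R(s)$ be the maximum in Proposition~\ref{prop:clt}(b) for
$g=\beta$. By Lemma~\ref{lem:geo}(d), for $k\le n$ we have $|\xi_k|\le C_T$,
$|\xi_{k+1}-\xi_k|\le C_T\rho$ and $\omega_k\le C\theta^k+o(1)$. Summation by parts
gives
\[
\xi_k=\xi_0+\rho\sum_{j<k}\beta(z_j)\xi_j+o(1)
=\xi_0+\rho\sum_{j<k}\bar\beta(\Phi_{\rho j}(\f_*))\,\xi_j+O(C_TR)+o(1).
\]
The matrix $\bar\beta(\Phi_t(\f_*))$ tends to $\bar\beta(0)$ uniformly on $\K$, and
$\ga<\ga_c$. So the solutions of $\dot\xi=\bar\beta(\Phi_t(\f_*))\xi$ satisfy
$|\xi(t)|\le C_\ga e^{-\ga t}|\xi(0)|$. Gronwall's inequality gives
$|Y_k|\le C_\ga e^{-\ga\rho k}+C_TR+o(1)$, and then \eqref{X} gives
\[
[X_n]_{n,2}\le C_\ga e^{-\ga\rho n}+C_TR+o(1).
\]
If $s$ and $s'$ are within unit distance along $z_n$, then
$|z_j(s)-z_j(s')|\le C\theta^{n-j}$, so $|R(s)-R(s')|=o(1)$. By
Proposition~\ref{prop:clt}(b), applied to finitely many unit intervals,
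\[
\int X_n^*\,ds\le C_\ga e^{-\ga\rho n}+o(1),\qquad\text{while}\quad X_n^*\le C_T .
\]
Cut $z_n$ into unit arcs as in the proof of Lemma~\ref{lem:T}. On the arcs with base
point in $\K$ we can use $\nb_\K(h)$ in place of $\nb(h)$. The other arcs occur only
in case (II), and by Proposition~\ref{prop:clt}(a) they correspond to a set of $s$ of
measure $o(1)$. Hence
\[
\Bigl|\int X_n\cdot\nabla h(z_n)\,ds\Bigr|
\le C_\ga e^{-\ga\rho n}\nb_\K(h)+o(1)\nb(h)+C_T\nf(h).
\]

\emph{The second term.} Since $\alpha_k\le C_T$, the bounds \eqref{Theta} give
$\|\Theta_n\|_{L^2}\le C_T\rho^{-1/2}$ and, for $p=1$,
$\Theta_n^*\le|\Theta_n|+C_T$. By Lemma~\ref{lem:T},
\[
\Bigl|\int\Theta_n\,\tilde h(z_n)\,ds\Bigr|\le C_T\rho^{-1/2}\nee(h).
\]
Since $\Theta_n$ has integral zero, it remains to bound $\int\Theta_nG\,ds$, where
$G=\av h(\f_n)-\av h(\Phi_{\rho n}(\f_*))$. We have
\[
|G|\le\na(h)\bigl(|\Delta_n|+\sqrt\rho\bigr)
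+C\nb(h)|\Delta_n|\mathbf 1_{\{\f_n\notin\K\}} .
\]
By Proposition~\ref{prop:clt}(a),
$\|G\|_{L^2[0,1]}\le\sqrt\rho\,(C_T\na(h)+o(1)\nb(h))$. The Cauchy--Schwarz
inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:contr}
Let $0<\ga<\ga_*$. There are $T_0\ge1$ and $C$ such that, for every fixed integer
$J\ge1$ and $N=J\lceil T_0/\rho\rceil$,
\[
\nb_\K(h_N)+\nf(h_N)\le\bigl(Ce^{-\ga JT_0}+o(1)\bigr)\|h\| .
\]
\end{prop}

\begin{proof}
Take $\ga'\in(\ga,\ga_*)$, and $T_0\ge1$ such that
$C_{\ga'}e^{-\ga'T_0}\le e^{-\ga T_0}$. Let $N_0=\lceil T_0/\rho\rceil$, assume
$\|h\|\le1$, and put $x_j=\nb_\K(h_{jN_0})$. For $1\le j\le J$,
Proposition~\ref{prop:fast} gives
\[
\|h_{N_0}\|\le C,\qquad \|h_{jN_0}\|\le C_J,\qquad \nf(h_{jN_0})\le C_J\rho .
\]
Applying \eqref{coarse} to $h_{N_0}$, we get $\na(h_{jN_0})\le Ce^{-\ga'jT_0}+o(1)$.
Applying \eqref{LY} to $h_{jN_0}$, with $n=N_0$, we then get
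\[
x_{j+1}\le e^{-\ga T_0}x_j+Ce^{-\ga'jT_0}+o(1),
\]
where $C$ does not depend on $J$. Since $\ga'>\ga$ and $x_1\le C$, it follows that
$x_J\le Ce^{-\ga JT_0}+o(1)$.
\end{proof}

\subsection{The trapping region: proof of Theorem~\ref{thm:mix}}\label{ss:mix}

Here $\nb_\K=\nb$. Apply Proposition~\ref{prop:contr} with an exponent in
$(\ga,\ga_*)$, and choose $J$ large and then $\rho$ small. We get
$\|h_N\|\le e^{-\ga\rho N}\|h\|$. Iterating, and using Proposition~\ref{prop:fast} for
the remaining steps, we obtain $\|h_n\|\le Ce^{-\ga\rho n}\|h\|$. With
$c_n=\av{h_n}(0)$, it follows from \eqref{leb} that
\begin{equation}\label{const}
\|h_n-c_n\|_{-1}\le Ce^{-\ga\rho n}\|h\|_{C^1}.
\end{equation}

The rest of the argument uses only \eqref{const}. By Lemma~\ref{lem:T}, the same bound
holds for $h_{n+k}-c_n$, for every $k\ge0$. So $\nu_0(h_n)$ converges for every
$h\in C^1$. The limit defines an invariant probability measure $\nu$, and
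\begin{equation}\label{weak}
\|h_n-\nu(h)\|_{-1}\le Ce^{-\ga\rho n}\|h\|_{C^1}.
\end{equation}
Lemma~\ref{lem:T}, with $u=q\,\OO(z_k)$, also gives
\begin{equation}\label{pair}
\bigl|\av{(\OO g)\circ\SSS^k}(\f)\bigr|\le C\|\OO\|_{C^1}\|g\|_{-1}
\qquad\text{for all }k\ge0,\ \f\in\U.
\end{equation}
Take $\OO=\OO_1$ and $g=\OO_2\circ\SSS^n-\nu(\OO_2)$. For $k=0$ we get \eqref{mix} with
$\mu=\delta_\f\times m_0$, and hence with $\mu=\nu_0$. Integrating in $\f$ and letting
$k\to\infty$, we get \eqref{mix} with $\mu=\nu$.

Finally, let $h\in C^1$ and $\nu(h)=0$. By \eqref{pair} and \eqref{weak},
$\sup_k|\nu_0(h_kh_{k+n})|$ is summable in $n$. So, for fixed $\rho$, the Birkhoff
average of $h$ up to time $n$ has second moment $O(1/n)$ under $\nu_0$. By the
Borel--Cantelli lemma it tends to $0$ almost everywhere along the squares, and hence
along all integers, because $h$ is bounded. Applying this to a countable dense family
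of observables shows that the basin of $\nu$ has full measure. \qed

\subsection{The circle: proof of Theorem~\ref{thm:circle}}\label{ss:circle}

Near the source $\f_+$ the central direction may be expanded. We first show that
orbits leave this region at a rate of order $\rho$. Let
$V(\f)=(\dist(\f,\f_+)+\sqrt\rho)^{-1/2}$, so that $c\le V\le\rho^{-1/4}$ and
$\int V\,d\f\le C$.

\begin{lemma}\label{lem:escape}
For every $\e>0$ there are $C,c>0$ such that, for all standard pairs and all $n\ge0$,
\[
\PP(|\f_n|>\e)\le Cp_n(\f_*),\qquad p_n(\f):=V(\f)e^{-c\rho n}+e^{-c/\rho}.
\]
\end{lemma}

\begin{proof}
Fix a large number $L$ and write $x=\dist(\f_*,\f_+)$. By Hypothesis~\ref{h2}(II)
there are $T_1$ and $x_0$ such that, for $x\le x_0$ and $t$ near $T_1$,
\[
\dist(\Phi_t(\f_*),\f_+)\ge Lx,\qquad \Sigma_t(\f_*)\ge L^2 .
\]
Let $N_1=\lceil T_1/\rho\rceil$ and $R\ge1$. If $R\sqrt\rho\le x\le x_0$,
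Proposition~\ref{prop:clt}(a) gives
\[
\E V(\f_{N_1})\le(Lx/2)^{-1/2}+C_{T_1}\rho^{3/4}x^{-2}
\le\bigl(2L^{-1/2}+C_{T_1}R^{-3/2}\bigr)V(\f_*).
\]
If $x\le R\sqrt\rho$, we use Proposition~\ref{prop:clt}(c), since
$\rho^{1/4}V(\f_{N_1})$ is a $1$-Lipschitz function of $\Delta_{N_1}/\sqrt\rho$. A
standard Gaussian variable $Z$ satisfies $\E|a+bZ|^{-1/2}\le C\max\{|a|,|b|\}^{-1/2}$,
with an absolute constant. Also $\rho^{1/4}V(\f_*)\ge(1+R)^{-1/2}$. Hence
\[
\E V(\f_{N_1})\le\bigl(CL^{-1/2}+o(1)\bigr)V(\f_*).
\]
Choose $L$, then $R$, then $\rho$, so that $\E V(\f_{N_1})\le\frac14V(\f_*)$ whenever
$x\le x_0$.

Let $\mathcal B_j$ be the event that, for every $i\le j$, the inequality
$\dist(\f_{iN_1},\f_+)\le x_0$ holds on the whole current atom of $\F_{iN_1}$. On an
atom of $\F_k$, the function $V(\f_k)$ varies by a factor $1+o(1)$. Successive
conditioning therefore gives $\PP(\mathcal B_j)\le C2^{-j}V(\f_*)$.

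Outside $\mathcal B_j$, at some time not later than $jN_1$ the slow variable is at
distance at least $x_0/2$ from $\f_+$. The points at such a distance form a compact
subset of the basin of $0$. Hence there are $T_2,\e'>0$ such that, outside
$\mathcal B_j$, we have $|\f_n|\le\e$ provided $n\ge jN_1+T_2/\rho$ and the errors
\eqref{zeta} up to time $n$ are all at most $\e'$. This last condition fails with
probability at most $C(1+\rho n)e^{-c/\rho}$. Taking the largest admissible $j$ proves
the lemma for $n\le\rho^{-2}$; for $\rho n\le T_2$ it is trivial. For $n>\rho^{-2}$,
condition on $\F_{n-\lfloor\rho^{-2}\rfloor}$ and use $V\le\rho^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\chi(\f)$ be a smooth cutoff, supported in the interior of $\K$ and equal to $1$
on an arc $[-2\e,2\e]$. We use the weak norm $|h|_w=\|h\|_{-1}$, the strong norm
$|h|_s=|h|_w+\|h\|$, and the corresponding operator norms. Let $\ga_1=\ga_*/2$. Apply
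Proposition~\ref{prop:contr} with an exponent in $(\ga_1,\ga_*)$, put $T=JT_0$, and
define
\[
Ph=h_N,\qquad \ell(h)=\av{Ph}(0),\qquad
\RR h=\chi\,(Ph-\ell(h)),\qquad \QQ h=(1-\chi)(Ph-\ell(h)).
\]
Both $\RR$ and $\QQ$ vanish on constants. Since $P=\ell+\RR+\QQ$, induction gives
\begin{equation}\label{exp}
P^kh=\sum_{j<k}\ell(\RR^jh)+\RR^kh+\sum_{j<k}P^{k-1-j}\QQ\RR^jh .
\end{equation}

On $\K$ we have $|\av{Ph}-\ell(h)|\le C\nb_\K(Ph)$. A unit arc that meets the support
of $\chi$ has its base point in $\K$. So the Leibniz rule gives
$|\RR h|_s\le C(\nb_\K(Ph)+\nf(Ph))$. For $J$ large and then $\rho$ small,
Propositions~\ref{prop:contr} and \ref{prop:fast} and Lemma~\ref{lem:T} give
\[
|\RR|_s\le e^{-\ga_1T},\qquad |\RR|_w,\,|P^k|_w\le C_0,\qquad
|P^k|_s\le e^{C_1Tk},\qquad |\QQ|_s\le e^{C_1T}.
\]
Lemma~\ref{lem:T} with $u=q\,(1-\chi(\f_n))$, together with Lemma~\ref{lem:escape},
gives
\begin{equation}\label{Q}
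\Bigl|\int q\,(\QQ h)(z_n)\,ds\Bigr|\le C\,p_n(\f_*)\,\|q\|_{C^1}|h|_w .
\end{equation}
The constants in these bounds, and $C_2$, $C_3$ below, do not depend on $J$.

\emph{Long times.} Put $k_1=\lceil\rho^{-1/2}\rceil$, $t=Tk_1$ and
$k_2=\lceil(C_1+1)/\ga_1\rceil k_1$. By \eqref{exp}, $P^{k_1+k_2}h$ equals
$(G_1+G_2)h$ up to a constant, where
\[
G_1=P^{k_1}\RR^{k_2},\qquad G_2=\sum_{j<k_2}P^{k_1+k_2-1-j}\QQ\RR^j .
\]
For small $\rho$, the bounds above give
\[
|G_1|_s\le e^{-t},\qquad |G_2|_s\le e^{C_2t},\qquad
|G_1|_w\le e^{C_3t/T},\qquad |G_2|_w\le e^{C_3t/T-ct/2}.
\]
Expand $(G_1+G_2)^l$ into $2^l$ words. A word with at most $l/(2C_2+2)$ letters $G_2$
has strong norm at most $e^{-tl/2}$. Any other word has weak norm at most
\[
\exp\Bigl(tl\Bigl(\frac{C_3}{T}-\frac{c}{4C_2+4}\Bigr)\Bigr).
\]
Fix $J$ so large that this exponent is negative. Since $t\to\infty$ as $\rho\to0$, the
factor $2^l$ is absorbed, and $|(G_1+G_2)^lh|_w\le e^{-c'tl}|h|_s$ for some $c'>0$.

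Thus \eqref{const} holds, with suitable constants $c_n$ and some $\ga>0$ independent of
$\rho$, when $n$ is a multiple of $n_*=(k_1+k_2)N$. By Lemma~\ref{lem:T} it holds for
all $n\ge n_*$ after halving $\ga$. As in Subsection~\ref{ss:mix}, we obtain the
physical measure $\nu$, and \eqref{mix} for $n\ge n_*$.

\emph{Short times.} Let $n=kN+n'\le n_*$, with $0\le n'<N$, and put
$\ell_\infty=\sum_{j\ge0}\ell(\RR^jh)$. Compose \eqref{exp} with $\SSS^{n'}$ and
integrate against $\OO\nu_0$. Using \eqref{Q} and $\int V\,d\f\le C$, we get
\[
|\nu_0(\OO\,(h_n-\ell_\infty))|\le C\|\OO\|_{C^1}|h|_s
\Bigl(e^{-\ga_1Tk}+\sum_{j<k}e^{-\ga_1Tj}\bigl(e^{-cT(k-1-j)}+e^{-c/\rho}\bigr)\Bigr).
\]
Since $\rho n\le C\rho^{-1/2}$, the last factor is at most $Ce^{-\ga\rho n}$, after
reducing $\ga$ if necessary. For $\OO=1$ and $n=n_*$, comparison with the long time
bound gives $|\ell_\infty-\nu(h)|\le Ce^{-\ga\rho n_*}\|h\|_{C^1}$. So we can replace
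$\ell_\infty$ by $\nu(h)$, and \eqref{mix} holds for $n\le n_*$ too.
\end{proof}

\section{Skew products: proof of Theorem~\ref{thm:skew}}\label{sec:skew}

This section is independent of Sections~\ref{sec:fast}--\ref{sec:slow}. We use the
concentration inequality of Chazottes and Gou\"ezel \cite{CG}, in its H\"older form
\cite[Section~7.1]{CG}. Let $K(\psi_0,\dots,\psi_{n-1})$ have $\alpha$-H\"older
constant $L_j$ in the variable $\psi_j$, and evaluate it at $\psi_j=A_0^j\psi$. Then
\begin{equation}\label{conc}
m_0\bigl(K>m_0(K)+x\bigr)\le\exp\Bigl(-cx^2\Big/\sum_jL_j^2\Bigr),\qquad x>0,
\end{equation}
where $c$ depends only on $A_0$ and $\alpha$.

\subsection{One block of time}

Fix $\ga<\ga_1<\ga_2<\ga_a$, and $T$ such that $|D\Phi_t|\le e^{-\ga_2t}$ on $\U$ for
all $t\ge T$. Put $N=\lceil T/\rho\rceil$ and $t=\rho N$. Let $G_n(\cdot,\psi)$ be the
map $\f\mapsto\f_n$, and define
\[
S_n(\f,\psi)=\sum_{j<n}\tilde f(\f,A_0^j\psi),\qquad
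\Xi(\psi)=\rho+\rho\max_{n\le N}\|S_n(\cdot,\psi)\|_{C^2(\U)} .
\]
For $n\le N$, summation by parts gives
\[
\rho\sum_{j<n}\tilde f(\f_j,A_0^j\psi)
=\rho S_n(\f_n,\psi)-\rho\sum_{j<n}\bigl(S_{j+1}(\f_{j+1},\psi)-S_{j+1}(\f_j,\psi)\bigr)
=O(\Xi).
\]
In the same way $\rho\sum_{j<n}\partial_\f\tilde f(\f_j,A_0^j\psi)DG_j=O(\Xi)$, because
$DG_j$ is bounded and has increments $O(\rho)$. Gronwall's inequality yields
\begin{equation}\label{block}
\|G_n(\cdot,\psi)-\Phi_{\rho n}\|_{C^1(\U)}\le C\,\Xi(\psi)\quad(n\le N),\qquad
\Lip G_N(\cdot,\psi)\le e^{-\ga_2t+C\Xi(\psi)} .
\end{equation}

Fix $p>\max\{d,2\}$. By \eqref{conc},
$\|\partial_\f^iS_n(\f,\cdot)\|_{L^p(m_0)}\le C\sqrt n$ for $i\le3$. Decomposing
$[0,n)$ into dyadic intervals, we get
\[
\Bigl\|\max_{n\le N}|\partial_\f^iS_n(\f,\cdot)|\Bigr\|_{L^p(m_0)}
\le C\sum_{2^l\le N}(N2^{-l})^{1/p}\,2^{l/2}\le C\sqrt N .
\]
Integrate the $p$-th power over $\f$ and use the Sobolev embedding
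$W^{3,p}(\U)\subset C^2(\U)$. This gives $m_0(\Xi)\le C\sqrt\rho$.

Put $\Xi_k=\Xi\circ A_0^{kN}$ and $\Xi^*=\sup_{k\ge0}(2k+1)^{-1}\sum_{|i|\le k}\Xi_i$.
The sum $\sum_{|i|\le k}\Xi_i$ is a function of $(2k+1)N$ consecutive points of the
orbit, with H\"older constant $C\rho$ in each of them. By \eqref{conc}, the $k$-th
average exceeds $C\sqrt\rho+\delta$ on a set of measure at most
$e^{-c(2k+1)\delta^2/\rho}$. Summing over $k$ gives
\begin{equation}\label{max}
m_0(\Xi^*>\delta)\le Ce^{-c\delta^2/\rho},
\end{equation}
the bound being trivial when $\delta=O(\sqrt\rho)$.

\subsection{The invariant graph and the deviations}

By Birkhoff's theorem, the forward and backward averages of $\Xi_k$ converge almost
everywhere to $m_0(\Xi)\le C\sqrt\rho$. By \eqref{block}, for small $\rho$ and almost
every $\psi$, the sets $G_n(\U,\psi)$ and $G_n(\U,A_0^{-n}\psi)$ have diameter
$O(e^{-\ga_1\rho n})$. The latter sets are compact and nested, so they shrink to a
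point $W(\psi)$. The function $W$ is measurable and its graph is invariant. Any other
invariant graph lies in the same nested sets, so it coincides with that of $W$. Since
$W(A_0^n\psi)\in G_n(\U,\psi)$, the almost sure convergence follows.

Now assume $\Xi^*(\psi)\le\delta\le\delta_0$, with $\delta_0$ small and independent of
$\rho$. Then $\Xi_i\le(2|i|+1)\delta$ for all $i$. Put
\[
W_k=W(A_0^{kN}\psi),\qquad u_n=\f_n-W(A_0^n\psi),\qquad
v_n=\Phi_{\rho n}(\f),\qquad D_n=u_n-v_n .
\]
By \eqref{block}, $|W_{k+1}|\le e^{-\ga_2t}|W_k|+C\Xi_k$ for all integers $k$. For
$k\ge0$ we therefore have
\[
|W_k|\le C(k+1)\delta,\qquad |u_{kN}|\le Ce^{-\ga_1tk},
\]
where the second bound follows from \eqref{block} if $\delta_0$ is small. For
$0\le n\le N$ we have $u_{kN+n}=Mu_{kN}$ and $v_{kN+n}=\bar Mv_{kN}$, with
\[
M=\int_0^1DG_n(W_k+su_{kN},A_0^{kN}\psi)\,ds,\qquad
\bar M=\int_0^1D\Phi_{\rho n}(sv_{kN})\,ds .
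\]
By \eqref{block}, $|M-\bar M|\le C(\Xi_k+|W_k|+|D_{kN}|)$. Hence
\[
|D_{kN+n}|\le|\bar M|\,|D_{kN}|+Ce^{-\ga_1tk}\bigl((k+1)\delta+|D_{kN}|\bigr).
\]
For $n=N$ we have $|\bar M|\le e^{-\ga_1t}$. So $x_k=e^{\ga_1tk}|D_{kN}|$ satisfies
\[
x_{k+1}\le(1+Ce^{-\ga_1tk})\,x_k+C(k+1)\delta,\qquad x_0=|W_0|\le C\delta .
\]
The product of the factors $1+Ce^{-\ga_1tk}$ converges, so $x_k\le C(k+1)^2\delta$. For
$n<N$ we use $|\bar M|\le C$. Since $\ga<\ga_1$, we conclude that
$e^{\ga\rho n}|D_n|\le C\delta$ for all $n$ and $\f$. Replacing $\delta$ by a small
fixed multiple of $\delta$ and using \eqref{max}, we obtain \eqref{sync}. \qed

\appendix

\section{Geometry of admissible curves: proof of Lemma~\ref{lem:geo}}\label{app}

\emph{Cones.} Write a tangent vector as $(\xi,\kappa\xi+w^u+w^s)$, where $w^u$ and $w^s$
lie in the unstable and stable directions of $\A_\f$. If $r=1$, then $w^s=0$. We
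measure $w^u$ and $w^s$ in a continuous adapted norm, so that $\partial_\psi\A$ expands
the first and contracts the second by a factor at least $\lambda>1$. By the definition
of $\kappa$, the differential $D\SSS_0$ is block diagonal in these coordinates and fixes
$\xi$.

Let $\mathcal T=\SSS_{\rho'}+(0,v)$ be an allowed map. Its differential changes $\xi$
into
\[
\xi+\rho'\beta\xi+\rho'\partial_\psi f\,(w^u+w^s).
\]
By uniform continuity, the new components $w^u$ and $w^s$ differ from those given by
$D\SSS_0$ by at most $\eta(|\xi|+|w^u|+|w^s|)$, where $\eta\to0$ as $\rho+|v|\to0$.
Choose $K$ large, and then $\rho$ and $\e_0$ small. The cone
\[
|\xi|\le K\rho|w^u|,\qquad |w^s|\le|w^u|
\]
is then invariant, and in it $|w^u|$ grows by a factor at least $(1+\lambda)/2$ at each
step. The cone contains the tangents to basic curves. This proves
$\Lambda_k/\Lambda_n\le C\theta^{n-k}$.

\emph{Transversal growth.} Modulo $\tau_k$, each vector at $z_k$ has a unique
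representative with $w^u=0$. Its size is comparable to that of the projection of the
vector by $\Pi_k$. Let $(\xi_k,w_k^s)$ be its coordinates, and put $\omega_k=|w_k^s|$.
The image of this representative has unstable coordinate
$O(\eta)(|\xi_k|+\omega_k)$. We remove that coordinate by subtracting a multiple of
$\tau_{k+1}$. Since $\tau_{k+1}$ lies in the cone, this changes $\xi$ by
$O(\rho\eta)(|\xi_k|+\omega_k)$, and $w^s$ by $O(\eta)(|\xi_k|+\omega_k)$. Thus
\[
|\xi_{k+1}-\xi_k-\rho'\beta(z_k)\xi_k|\le C\rho\,\omega_k+C\rho\eta|\xi_k|,\qquad
\omega_{k+1}\le\theta\omega_k+C\eta|\xi_k| .
\]
This proves (d). It also shows that $\max\{|\xi_k|,\omega_k\}$ grows by a factor at most
$1+C\rho$ at each step. This proves (c), in fact for any sequence of allowed maps.

\emph{Curvature.} We may start the sequence of curves from a basic one. Put
$\lambda_k=\Lambda_{k+1}/\Lambda_k=|D\mathcal T\tau_k|$. Then
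$\tau_{k+1}=\lambda_k^{-1}D\mathcal T\tau_k$ and $\dd_{k+1}=\lambda_k^{-1}\dd_k$.
Differentiating, we find for $i=1,2$
\[
\dd_{k+1}^i\tau_{k+1}\equiv\lambda_k^{-1-i}D\mathcal T\,\dd_k^i\tau_k+R_{k,i}
\pmod{\tau_{k+1}} .
\]
The term containing $\dd_k^i\lambda_k$ is parallel to $\tau_{k+1}$ and has been dropped.
So $R_{k,1}$ is bounded, and $R_{k,2}$ is bounded in terms of $|\dd_k\tau_k|$. By the
bound on transversal growth, first for $i=1$ and then for $i=2$,
\[
|\Pi_n\dd_n^i\tau_n|\le C\sum_{k\le n}\theta^{2(n-k)}e^{C\rho(n-k)}\le C .
\]
The tangential components are $\tau_n\cdot\dd_n\tau_n=0$ and
$\tau_n\cdot\dd_n^2\tau_n=-|\dd_n\tau_n|^2$. Hence $[\tau_n]_{n,2}\le C$, and therefore
$[\log\lambda_n]_{n,2}\le C$.

\emph{Distortion.} Put $g_k=\log(\Lambda_n/\Lambda_k)=\sum_{k\le j<n}\log\lambda_j$, so
that $\dd_n=e^{-g_k}\dd_k$. This gives the second bound in (b) for $p=0$. Applying it to
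each $\log\lambda_j$ and summing gives $|\dd_ng_k|\le C$. The Leibniz rule then gives
the case $p=1$, which in turn gives $|\dd_n^2g_k|\le C$ and the case $p=2$. This
proves (b).

Finally, when the sequence starts from a basic curve, $\f_0$ is constant and
$\f_n=\f_0+\sum_{k<n}\rho_kf(z_k)$ with $0\le\rho_k\le\rho$. By (b),
$[\dd_n\f_n]_{n,2}\le C\rho\sum_{k<n}\theta^{n-k}\le C\rho$. This completes the proof
of (a). \qed

\end{document}
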